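\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{overlap}{Theorem 6.2}
\newtheorem*{bavard}{Bavard Duality}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\title{Spectral gaps in virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a finitely presented torsion-free subgroup of a right-angled Coxeter group in which the values of stable commutator length are dense in $[0,\infty)$. Thus a finitely presented virtually special group need not have a spectral gap, and having a gap is not a commensurability invariant. In the other direction, we prove that every virtually compact special group has a spectral gap, even for integral chains.
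\end{abstract}

\section{Introduction}

The commutator length $\cl(g)$ of an element $g\in[G,G]$ is the least number of commutators with product $g$, and its \emph{stable commutator length} $\scl(g)$ is the linear growth rate of $\cl(g^n)$. The group $G$ has a \emph{spectral gap} if $\scl$ takes no value in some interval $(0,C)$. Gaps are known for free groups \cite{DH}, hyperbolic groups \cite{CF}, finite index subgroups of mapping class groups \cite{BBF}, and $3$--manifold groups \cite{CH1}.

Fern\'os, Forester and Tao \cite{FFT} found a gap for right-angled Artin groups, and Heuer \cite{Heuer} obtained the sharp bound
\[ \scl(g)\ \ge\ \tfrac12 \qquad (g\ne1). \]
The bound passes to subgroups, hence to the special groups of Haglund and Wise \cite{HW}. Most groups to which the theory of special cube complexes applies, however, are only \emph{virtually} special, and a gap for the elements of a finite index subgroup gives no evident bound in the whole group. Do virtually special groups have a spectral gap? We show that the answer depends on compactness.

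\begin{theorem}\label{Thm:1}
There is a finitely presented torsion-free subgroup $G$ of a right-angled Coxeter group with the following property. There are a subgroup $V\cong\Z^4$ of $G$, an injective homomorphism $\ell\colon V\to\C$ with dense image, and a constant $0<\kappa<\infty$ such that
\[ \scl_G(v)\ =\ \kappa\,|\ell(v)| \qquad\text{for all } v\in V. \]
In particular $G$ is virtually special, and the values of $\scl_G$ are dense in $[0,\infty)$.
\end{theorem}

\begin{theorem}\label{Thm:2}
Suppose that $G$ has a subgroup of index $m<\infty$ which is the fundamental group of a compact special cube complex with $d$ vertices and $n$ hyperplanes. Then every integral chain $c$ in $G$, and in particular every element, satisfies
\[ \scl_G(c)=0 \qquad\text{or}\qquad \scl_G(c)\ \ge\ \frac{1}{24\,(2n+3)\,d!\,m}. \]
\end{theorem}

\begin{corollary}\label{Cor:1}
There is a finitely presented group, linear over $\Z$, which has no spectral gap but has a subgroup of index two with a spectral gap.
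\end{corollary}

Finitely presented groups without a gap were known: a central extension of Thompson's group $T$ realizes every non-negative rational \cite[Remark 5.20]{Cal}, and related groups have irrational values \cite{Zhuang}. Those groups are not residually finite. We know of no earlier finitely presented linear example.

The closest precedents for Theorem \ref{Thm:2} are the gaps for integral chains proved by Calegari and Fujiwara \cite{CF} in hyperbolic groups, and by Chen and Heuer \cite{CH2} in right-angled Artin and Coxeter groups. Theorem \ref{Thm:2} does not follow from the latter by monotonicity, since a chain with positive $\scl$ in a subgroup may have zero $\scl$ in the ambient group. Indeed, Theorem \ref{Thm:1} shows that the gap in right-angled Coxeter groups is not inherited by their finitely presented subgroups.

\subsection*{Methods}

For Theorem \ref{Thm:1} we take $V=\Z[\alpha]$ for a Salem number $\alpha$ of degree four. Matrices with eigenvalues both on and off the unit circle were used by Conner \cite{Conner} to produce irrational translation numbers. No element of a right-angled Coxeter group can act on $V$ as $\alpha$ does. But multiplication by $\alpha$ is a product of two involutions, and each involution can be imitated by two stable letters, one fixing its $+1$ eigenspace and one inverting its $-1$ eigenspace. On a suitable normal subgroup $K$, quasimorphisms cannot distinguish the imitation from the original. This forces $\scl$ to vanish along the two real eigenlines of $\alpha$.

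We then enlarge $K$ to a finitely presented kernel, in the spirit of Bestvina and Brady \cite{BB}, without leaving the class of subgroups of right-angled Coxeter groups. The enlargement must keep $\scl$ positive on $V$. We verify this by extending a twisted cocycle, using a sum over cosets of the kind introduced by Hull and Osin \cite{HO}.

Theorem \ref{Thm:2} is proved with counting quasimorphisms on trees \cite{CFL}. As in \cite{CH2}, we split a chain into pure factors and bound the overlaps of their axes. Compactness is used at exactly one point: it guarantees that a bounded power of each pure factor belongs to the group.

\section{Preliminaries}

\begin{definition}[Quasimorphisms, chains]
A \emph{quasimorphism} is a function $q\colon G\to\R$ whose \emph{defect} $D(q)=\sup|q(gh)-q(g)-q(h)|$ is finite. It is \emph{homogeneous} if $q(g^k)=kq(g)$ for all $k\in\Z$. An \emph{integral chain} is a finite formal sum $c=\sum n_ig_i$ with $n_i\in\Z$, and we put $q(c)=\sum n_iq(g_i)$.
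\end{definition}

We use the following facts from \cite[Chapter 2]{Cal}. Homogeneous quasimorphisms are invariant under conjugation and additive on commuting elements. The \emph{homogenization} $\lim q(g^k)/k$ of a quasimorphism $q$ is homogeneous, with defect at most $2D(q)$. The function $\scl$ extends to chains, and $\scl(c)$ is finite exactly when $c$ vanishes in $H_1(G;\Q)$. For such chains one has the following formula \cite{Bavard}, \cite[Theorem 2.79]{Cal}.

\begin{bavard}
$\scl_G(c)=\sup_q\, q(c)/2D(q)$, where $q$ ranges over the homogeneous quasimorphisms of positive defect (the supremum being $0$ if there are none).
\end{bavard}

If $H\le G$ has finite index, then lifting loops to the corresponding cover assigns to each integral chain $c$ in $G$ an integral chain $\hat c$ in $H$, and by \cite[Proposition 2.80]{Cal},
\begin{equation}\label{Eq:index}
\scl_H(\hat c)\ =\ [G:H]\,\scl_G(c).
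\end{equation}

\begin{definition}[Right-angled group]
A \emph{right-angled group} is a graph product, over a finite graph, of copies of $\Z$ and $\Z/2$. It is a right-angled \emph{Artin} group if all the factors are $\Z$, and a right-angled \emph{Coxeter} group if all are $\Z/2$. A \emph{standard subgroup} is one generated by some of the factors.
\end{definition}

Every right-angled group embeds in a right-angled Coxeter group, by embedding each $\Z$ in $\Z/2*\Z/2$. A right-angled Coxeter group is linear over $\Z$, and its commutator subgroup embeds in a right-angled Artin group. For cube complexes, ``special'' means $A$--special in the sense of \cite{HW}. A compact special cube complex with $n$ hyperplanes admits a local isometry to the Salvetti complex of a right-angled Artin group on $n$ generators \cite{HW}.

\begin{definition}[Centralizer extension]
The \emph{centralizer extension} of a group $H$ along subgroups $B_1,\dots,B_k$ is
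\[ H'\ =\ \langle\, H,z_1,\dots,z_k \mid [z_j,B_j]=1 \,\rangle. \]
An expression $h_0z_{j_1}^{\pm1}h_1\cdots z_{j_r}^{\pm1}h_r$ with \emph{syllables} $h_i\in H$ is \emph{reduced} if it has no subword $z_j^{\pm1}hz_j^{\mp1}$ with $h\in B_j$.
\end{definition}

\begin{remark}\label{Rem:Britton}
A centralizer extension of a right-angled group along standard subgroups is right-angled. For any $H_0\le H$, Britton's lemma shows that $\langle H_0,z_1,\dots,z_k\rangle\le H'$ is the centralizer extension of $H_0$ along the subgroups $H_0\cap B_j$. In particular, each of its elements has a reduced expression with all syllables in $H_0$.
\end{remark}

\section{The construction}

\subsection*{A flat with a Salem twist}

Let $p(x)=x^4-x^3-x^2-x+1$. This polynomial is irreducible, because it is so modulo $2$. Its roots satisfy $x+x^{-1}=(1\pm\sqrt{13})/2$. Hence there are two real roots $\beta^{\pm1}$ with $\beta>1$, and two roots $\lambda^{\pm1}$ on the unit circle. Being conjugate to $\beta$, the number $\lambda$ is not a root of unity.

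Let $V$ be the additive group of the ring $\Z[x]/(p)$, let $\alpha$ be the class of $x$, and let $\ell\colon V\to\C$ be the ring embedding with $\ell(\alpha)=\lambda$. The closure of $\ell(V)$ is an additive group containing the unit circle, so $\ell(V)$ is dense.

Let $\rho$ be the ring involution with $\rho(\alpha)=\alpha^{-1}$, and put $\rho'(v)=\alpha\rho(v)$. Then $\rho'$ is an involution of $V$ and $\rho'\rho$ is multiplication by $\alpha$. So $\langle\rho,\rho'\rangle$ is an infinite dihedral group, containing $\langle\alpha\rangle$ with index two. Set
\[ E_1=\ker(\rho-1),\quad E_2=\ker(\rho+1),\quad E_3=\ker(\rho'-1),\quad E_4=\ker(\rho'+1). \]
Both $E_1+E_2$ and $E_3+E_4$ contain $2V$. With $V$ written additively, define
\[ \widehat T\ =\ \langle\, V,a_1,\dots,a_4 \mid a_iva_i^{-1}=(-1)^{i+1}v \ \text{ for } v\in E_i \,\rangle. \]
This is a multiple HNN extension of $V$, so it is torsion-free and finitely presented.

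\begin{lemma}\label{Lem:embed}
The group $\widehat T$ embeds in a right-angled Coxeter group.
\end{lemma}

\begin{proof}
Each $V/E_i$ is free abelian. Regard it as the translation subgroup of a product $\Delta_i$ of infinite dihedral groups. Since $E_1\cap E_2=0$, the group $V$ embeds diagonally in the right-angled Coxeter group $\Delta=\Delta_1\times\dots\times\Delta_4$. The standard subgroup $B_i=\prod_{j\ne i}\Delta_j$ is normal in $\Delta$, and $V\cap B_i=E_i$. Choose $\iota\in\Delta$ inverting all translations.

Form the centralizer extension of $\Delta$ along $B_1,\dots,B_4$, with stable letters $s_1,\dots,s_4$. It is a right-angled group. It is also a multiple HNN extension of $\Delta$ with stable letters $s_1,\iota s_2,s_3,\iota s_4$, the $i$th of which conjugates $B_i$ to itself. Send $a_1,\dots,a_4$ to these four elements. The relations of $\widehat T$ hold, and reduced words map to reduced words because $V\cap B_i=E_i$. By Britton's lemma the map is injective.
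\end{proof}

There is a homomorphism $\widehat T\to V\rtimes\langle\rho,\rho'\rangle$ which is the identity on $V$, and sends $a_1,a_2$ to $\rho$ and $a_3,a_4$ to $\rho'$. Write it as $g\mapsto(\theta(g),\mu(g))$, and set
\[ T=\mu^{-1}\langle\alpha\rangle,\qquad K=\ker\mu. \]
Thus $V\le K\le T$, and $T$ has index two in $\widehat T$. Define the epimorphism $\phi\colon T\to\Z$ by $\mu(g)=\alpha^{\phi(g)}$, and let $b=\ell\circ\theta\colon T\to\C$. Then
\begin{equation}\label{Eq:cocycle}
b(gh)=b(g)+\lambda^{\phi(g)}b(h),\qquad b|_V=\ell .
\end{equation}

\begin{lemma}\label{Lem:twist}
If $q$ is a homogeneous quasimorphism on $K$, and $t\in T$ has $\phi(t)=1$, then $q(tvt^{-1})=q(\alpha v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
For $g\in\widehat T$ define a homomorphism $q_g\colon V\to\R$ by $q_g(v)=q\big(g\,(\mu(g)^{-1}v)\,g^{-1}\big)$. Since $q$ is invariant under conjugation in $K$, the map $q_g$ depends only on $\mu(g)$. The element $a_i$ acts on $E_i$ as $\mu(a_i)$ does, so $q_{ga_i}$ agrees with $q_g$ on $\mu(g)E_i$. But $q_{ga_1}=q_{ga_2}$. This homomorphism therefore agrees with $q_g$ on $\mu(g)(E_1+E_2)\supseteq 2V$, and hence everywhere. Likewise $q_{ga_3}=q_g$. As $\mu(a_1)$ and $\mu(a_3)$ are involutions generating $\mu(\widehat T)$, we get $q_g=q_1$ for all $g$. Now evaluate $q_t=q_1$ at $\alpha v$.
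\end{proof}

\subsection*{A presentation with small relators}

By Lemma \ref{Lem:embed} we may regard $T$ as a subgroup of a right-angled Coxeter group $W$. Let $\Sigma$ be the $2$--skeleton of the Davis complex of $W$. This is a simply connected square complex with vertex set $W$ and edges labeled by the generators. As $T$ is torsion-free, it acts freely on $\Sigma$.

Choose a finite connected subgraph of $T\backslash\Sigma$, containing the image $x_0$ of $1$, whose fundamental group maps onto $T$. Since $T$ is finitely presented, the kernel is normally generated by finitely many loops. For each of them, take a van Kampen diagram in $T\backslash\Sigma$ and attach it to the subgraph along its boundary. We obtain a finite square complex $X$ with labeled edges, such that reading labels is an isomorphism $\pi_1(X,x_0)\to T$.

Let $F$ be the free group on letters $f_u$, one for each vertex $u$ of $X$. To an oriented edge $e$ from $u$ to $v$ with label $s$, assign the element
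\[ m_e\ =\ f_u^{-1}sf_v\ \in\ W*F. \]
Let $M$ be the subgroup generated by the $m_e$. The product of the $m_e$ along a path from $u$ to $v$ with label $g\in W$ is $f_u^{-1}gf_v$. For each vertex $u$ choose a path from $x_0$ to $u$ (trivial if $u=x_0$), let $w_u$ be its label, and put $h_u=w_uf_u$. The $h_u$ freely generate a group $F'$ with $W*F=W*F'$, and for a path as above,
\begin{equation}\label{Eq:syll}
f_u^{-1}gf_v\ =\ h_u^{-1}\,(w_ugw_v^{-1})\,h_v,\qquad w_ugw_v^{-1}\in T.
\end{equation}
So $M\le T*F'$, and $M$ is torsion-free.

For an edge or square $\sigma$ of $X$, let $W_\sigma\le W$ be generated by the labels of the edges of $\sigma$. This group is \emph{finite}. Define
\[ P_\sigma=W_\sigma*\langle f_u : u\in\sigma\rangle,\qquad C_\sigma=\langle m_e : e\subseteq\sigma\rangle. \]

\begin{lemma}\label{Lem:M}
\begin{enumerate}
\item The group $M$ is presented by the generators $m_e$ (one for each unoriented edge) and the boundary words $r_\tau$ of the squares $\tau$ of $X$.
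\item $M\cap P_\sigma=C_\sigma$ for each $\sigma$.
\item View $T*F'$ as a centralizer extension of $T$ along trivial subgroups, with stable letters $h_u$. There is a finite subset of $T$ such that every element of every $C_\sigma$ has a reduced expression with syllables in that subset.
\end{enumerate}
\end{lemma}

\begin{proof}
The presentation in (1) defines $\pi_1(X/X^{(0)})$. This is the free product of $\pi_1(X,x_0)$ with the free group on the chosen paths from $x_0$ to $u\ne x_0$. Write $h=h_{x_0}$. The natural map onto $M$ takes the first factor isomorphically to $h^{-1}Th$, and takes the paths to the elements $h^{-1}h_u$. It is injective, since $W*F$ is the free product of $h^{-1}Wh$ with the free group on $h$ and these elements. This proves (1).

Write a non-trivial element of $M$ as
\[ (f_{u_1}^{-1}g_1f_{v_1})\cdots(f_{u_k}^{-1}g_kf_{v_k}), \]
where $g_i$ labels a path from $u_i$ to $v_i$ and $k$ is minimal. Then $v_i\ne u_{i+1}$, and $g_i\ne1$ whenever $u_i=v_i$. So no cancellation occurs in $W*F$. If the element lies in $P_\sigma$, it follows that $u_i,v_i\in\sigma$ and $g_i\in W_\sigma$ for all $i$. Let $g_i'$ be the label of a path in $\sigma$ from $u_i$ to $v_i$. Then $g_i(g_i')^{-1}$ labels a loop, so it lies in a conjugate of $T$. It also lies in the finite group $W_\sigma$, so it is trivial. Hence the element belongs to $C_\sigma$. The inclusion $C_\sigma\le M\cap P_\sigma$ is clear, and (2) follows.

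Rewriting the same product by \eqref{Eq:syll} gives a reduced expression whose syllables are trivial or of the form $w_ugw_v^{-1}$ with $g\in W_\sigma$. This proves (3).
\end{proof}

\subsection*{A finitely presented kernel}

We enlarge $W*F$ by three successive centralizer extensions, adding:
\begin{enumerate}
\item for each square $\tau$, a letter $z_\tau$ centralizing $P_\tau$;
\item for each edge $e$, a letter $z_e$ centralizing $P_e\times\langle z_\tau:\tau\supset e\rangle$;
\item one letter $z_0$ centralizing all the $z_\tau$ and $z_e$.
\end{enumerate}
Each extension is along standard subgroups, so the result is a right-angled group. Put $L_0=M$, and let $L_i$ be generated by $L_{i-1}$ and the letters of step $i$. Write $L=L_3$.

By Remark \ref{Rem:Britton} and Lemma \ref{Lem:M}(2), each $L_i$ is a centralizer extension of $L_{i-1}$. For $i=1,2,3$ respectively, it is along the subgroups
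\begin{equation}\label{Eq:edges}
C_\tau,\qquad C_e\times\langle z_\tau:\tau\supset e\rangle,\qquad \langle\,\text{all } z_\tau, z_e\,\rangle.
\end{equation}
For $i=2$ we have used that $L_1\cap(W*F)=M$, as one sees by killing the $z_\tau$. In particular $L$ is torsion-free.

Extend $\phi$ to $T*F'$ by $\phi(h_u)=0$, restrict it to $M$, and extend it to $L$ by sending every $z_\tau$, $z_e$ and $z_0$ to $1$. Define
\[ G\ =\ \ker(\phi\colon L\to\Z). \]
We regard $T$ as a subgroup of $L$ by means of $g\mapsto h_{x_0}^{-1}gh_{x_0}$. This is compatible with $\phi$, so $V\le K\le G$.

\begin{proposition}\label{Prop:fp}
The group $G$ is finitely presented, and $L$ acts trivially on $H_1(G;\Z)$.
\end{proposition}

\begin{proof}
Let $\widetilde L$ be the right-angled Artin group on the letters $m_e,z_e,z_\tau,z_0$ with relations
\[ [m_e,z_e]=[z_0,z_e]=[z_0,z_\tau]=1,\qquad [m_e,z_\tau]=[z_e,z_\tau]=1\quad(e\subset\tau). \]
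By Lemma \ref{Lem:M}(1) and \eqref{Eq:edges}, $L$ is the quotient of $\widetilde L$ by the normal closure of the words $r_\tau$. Let $\widetilde G$ be the kernel of $\phi$ on $\widetilde L$.

The group $\widetilde L$ is the fundamental group of a finite star of groups. The central vertex group is generated by all the letters $z$. The edge groups are $Z_e=\langle z_e\rangle\times\langle z_\tau:\tau\supset e\rangle$, and the leaf groups are $\langle m_e\rangle\times Z_e$. Each of these groups is finitely presented and has a central element, $z_0$ or $z_e$, on which $\phi$ equals $1$. So the kernel of $\phi$ on each of them is isomorphic to the quotient by that element, and is finitely presented. Since $\phi$ is onto on every edge group, $\widetilde G$ acts on the Bass--Serre tree with the same quotient as $\widetilde L$, and its stabilizers are conjugates of these kernels. Thus $\widetilde G$ is finitely presented.

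The element $r_\tau\in\widetilde G$ commutes with $z_\tau$, and $\widetilde L=\widetilde G\langle z_\tau\rangle$. Therefore every $\widetilde L$--conjugate of $r_\tau$ is a $\widetilde G$--conjugate. So $G$ is the quotient of $\widetilde G$ by finitely many relations.

Finally, $G$ is normally generated in $L$ by the elements $m_ez_e^{-\phi(m_e)}$, $z_ez_0^{-1}$ and $z_\tau z_0^{-1}$. Each commutes with an element on which $\phi$ equals $1$, so its $L$--conjugates are $G$--conjugates. Their classes therefore generate $H_1(G;\Z)$ and are fixed by $L$.
\end{proof}

\subsection*{Extending the cocycle}

\begin{definition}[Quasicocycle]
Let $\chi\colon H\to S^1\subset\C$ be a homomorphism. A \emph{$\chi$--quasicocycle} is a function $q\colon H\to\C$ such that $|q(gh)-q(g)-\chi(g)q(h)|$ is bounded.
\end{definition}

The truncation in the next lemma is what allows it to be applied repeatedly.

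\begin{lemma}\label{Lem:extend}
Let $H'$ be the centralizer extension of $H$ along $B_1,\dots,B_k$, let $\chi\colon H'\to S^1$ be a homomorphism, and let $R\ge0$. Suppose that $q$ is a $\chi$--quasicocycle on $H$ which is bounded on each $B_j$. Then there is a $\chi$--quasicocycle $q'$ on $H'$ such that:
\begin{enumerate}
\item $q'-q$ is bounded on $H$;
\item $q'(g)=0$ if $g$ has a reduced expression whose syllables $h_i$ all satisfy $|q(h_i)|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\in H'$ in the same left coset of $H$, put
\[ \omega_0(x,y)=\chi(x)q(x^{-1}y),\qquad \omega(x,y)=\tfrac12\big(\omega_0(x,y)-\omega_0(y,x)\big). \]
Then $\omega$ is antisymmetric, and it is equivariant: $\omega(gx,gy)=\chi(g)\omega(x,y)$. By the hypotheses there is a constant $C$ such that
\[ |\omega-\omega_0|\le C,\qquad |\omega(x,y)+\omega(y,w)+\omega(w,x)|\le C, \]
and $|\omega(x,y)|\le C$ whenever $x^{-1}y$ lies in some $B_j$.

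The vertices of the Bass--Serre tree are the cosets $Q=gH$. The edge $gB_j$ joins $gH$ to $gz_jH$, and it determines the subsets $gB_j\subseteq gH$ and $gz_jB_j\subseteq gz_jH$. For $x\in H'$ define $\pi_Q(x)\subseteq Q$ as follows. If $x\in Q$ it is $\{x\}$. Otherwise it is the subset determined by the first edge of the geodesic from $Q$ to $xH$.

The set $\omega(\pi_Q(x)\times\pi_Q(y))\subset\C$ has diameter at most $4C$. Let $\zeta$ be the center of the smallest closed disk containing it; then $\zeta$ is within $4C$ of every point of the set. Define
\[ \Omega_Q(x,y)=\begin{cases}\zeta&\text{if }|\zeta|>R+5C,\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad \Omega(x,y)=\sum_Q\Omega_Q(x,y). \]
If $\pi_Q(x)=\pi_Q(y)$ then the set contains $0$, and so $\Omega_Q(x,y)=0$. Hence only the vertices on the geodesic from $xH$ to $yH$ contribute to the sum. Each $\Omega_Q$ is antisymmetric, and $\Omega$ is equivariant.

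Given $x,y,w\in H'$, consider $\Omega_Q(x,y)+\Omega_Q(y,w)+\Omega_Q(w,x)$. Unless $Q$ is the median of $xH$, $yH$ and $wH$, two of the three projections to $Q$ coincide, and this quantity is zero. At the median its modulus is at most $3(R+9C)+C$. Therefore $q'(g)=\Omega(1,g)$ is a $\chi$--quasicocycle.

For $g\in H$ only $Q=H$ contributes, which gives (1). For (2), let $g_i$ be the part of the reduced expression preceding $h_i$. The geodesic from $H$ to $gH$ has vertices $Q_i=g_iH$, and $g_i\in\pi_{Q_i}(1)$, $g_ih_i\in\pi_{Q_i}(g)$. Since $|\omega(g_i,g_ih_i)|\le R+C$, we have $\Omega_{Q_i}(1,g)=0$ for every $i$.
\end{proof}

\begin{proposition}\label{Prop:qm}
There is a homogeneous quasimorphism on $G$ whose restriction to $V$ is $\operatorname{Re}\ell$.
\end{proposition}

\begin{proof}
Let $\chi=\lambda^\phi$. By \eqref{Eq:cocycle}, $b$ is a $\chi$--quasicocycle on $T$. Apply Lemma \ref{Lem:extend} to $T*F'$, with $R$ bounding $|b|$ on the finite set of Lemma \ref{Lem:M}(3), and restrict to $M$. We get a $\chi$--quasicocycle $q_0$ on $L_0$ which vanishes on every $C_\sigma$. As $\chi(h_{x_0})=1$, it is at bounded distance from $b$ on our copy $h_{x_0}^{-1}Th_{x_0}$ of $T$.

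Now apply the lemma three more times, with $R=0$, to the extensions \eqref{Eq:edges}. Since $q_0$ vanishes on each $C_\tau$, we get $q_1$ on $L_1$. By Remark \ref{Rem:Britton} and part (2) of the lemma, $q_1$ vanishes on the subgroup generated by any one $C_e$ and all the $z_\tau$. So we get $q_2$ on $L_2$. For the same reason, $q_2$ vanishes on the subgroup generated by all the $z_\tau$ and $z_e$. So we get $q_3$ on $L$.

The character $\chi$ is trivial on $G$, so $\operatorname{Re}q_3$ restricts to a quasimorphism of $G$. On $V$ it is at bounded distance from the homomorphism $\operatorname{Re}\ell$. Its homogenization is as required.
\end{proof}

\section{Proof of Theorem \ref{Thm:1}}

The group $G$ is torsion-free and lies in a right-angled group, hence in a right-angled Coxeter group. It is finitely presented by Proposition \ref{Prop:fp}. Fix $t\in T$ with $\phi(t)=1$.

First we check that $\scl_G$ is finite on $V$. Let $\psi\colon G\to\R$ be a homomorphism. By Lemma \ref{Lem:twist} and Proposition \ref{Prop:fp},
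\[ \psi(\alpha v)\ =\ \psi(tvt^{-1})\ =\ \psi(v). \]
So $\psi$ vanishes on $(\alpha-1)V$, which is all of $V$ because $p(1)=-1$. Thus $V$ maps to zero in $H_1(G;\Q)$.

Homogeneous quasimorphisms restrict to homomorphisms on $V$. By Bavard Duality, $\scl_G|_V$ therefore extends to a seminorm $\nu$ on $V\otimes\R$. By Lemma \ref{Lem:twist}, every homogeneous quasimorphism on $G$ takes the same value on $\alpha v$ as on $tvt^{-1}$. Conjugation by $t$ is an automorphism of $G$, so
\[ \nu(\alpha v)\ =\ \scl_G(tvt^{-1})\ =\ \nu(v) \qquad (v\in V). \]
By homogeneity and continuity, $\nu$ is $\alpha$--invariant on $V\otimes\R$.

We have $V\otimes\R\cong\R\oplus\R\oplus\C$, where $\alpha$ acts by $(\beta,\beta^{-1},\lambda)$ and the last coordinate is $\ell$. An invariant seminorm must vanish on the first two summands. So $\nu$ factors through a seminorm on $\C$ which is invariant under multiplication by $\lambda$, and hence under all rotations. That is, $\nu=\kappa|\ell|$ for some finite $\kappa\ge0$.

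The quasimorphism of Proposition \ref{Prop:qm} is non-zero on $V$. It is thus not a homomorphism, and Bavard Duality gives $\kappa>0$. Since $\ell(V)$ is dense in $\C$, the values of $\scl_G$ are dense in $[0,\infty)$. The same holds on $[G,G]$, which meets $V$ in a subgroup of finite index. \qed

\begin{proof}[Proof of Corollary \ref{Cor:1}]
Let $W'$ be a right-angled Coxeter group containing $G$, and let $G_0=G\cap[W',W']$. Then $G_0$ embeds in a right-angled Artin group, so it has a spectral gap \cite{FFT,Heuer}. Since $G/G_0$ is a finite $2$--group, there is a chain of subgroups from $G_0$ to $G$, each of index two in the next. All are finitely presented and linear over $\Z$. Take the first one without a gap.
\end{proof}

\begin{remark}
The elements $\alpha+\alpha^{-1}$ and $\alpha$ of $V$ have stable commutator lengths in the ratio $(\sqrt{13}-1)/2$. So $\scl_G$ also takes irrational values.
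\end{remark}

\section{Proof of Theorem \ref{Thm:2}}

Let $H$ be the given subgroup of index $m$. It embeds in a right-angled Artin group $A$ with $n$ generators. Let $Y$ be the universal cover of the Salvetti complex of $A$, whose vertex set is $A$. Then $H$ preserves a convex subcomplex $Y_H\subseteq Y$, on whose vertices it has $d$ orbits.

We recall some standard facts; see \cite{Servatius}. For $g\in A$ let $\|g\|$ be the length of a shortest, or \emph{cyclically reduced}, conjugate of $g$, and let $\supp(g)$ be the set of generators occurring in it. Powers of cyclically reduced words are cyclically reduced. An element $g\ne1$ is \emph{pure} if the graph on $\supp(g)$ joining non-commuting generators is connected. A cyclically reduced element is a product of commuting pure factors, one for each component of this graph.

For a generator $x$, the hyperplanes of $Y$ labeled $x$ are pairwise disjoint, and so are dual to a tree $\T_x$ on which $A$ acts. The translation length $\|g\|_x$ on $\T_x$ is the number of letters $x^{\pm1}$ in a cyclically reduced conjugate of $g$. In particular $g$ is hyperbolic on $\T_x$ exactly when $x\in\supp(g)$, and otherwise it fixes a vertex. Put $N=4n+6$. The following result is proved in Section \ref{Sec:overlap}.

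\begin{overlap}
Let $g,g'\in A$ be pure, with $\|g'\|\le\|g\|$ and $x\in\supp(g)\cap\supp(g')$. If their axes in $\T_x$ share a segment of length at least $N\|g\|_x$, then $\langle g,g'\rangle$ is cyclic.
\end{overlap}

The next lemma is the only place where compactness is needed.

\begin{lemma}\label{Lem:factors}
For every $h\in H$, the element $h^{d!}$ is a product of commuting pure elements of $H$.
\end{lemma}

\begin{proof}
Nearest point projection to $Y_H$ commutes with $h$ and does not increase edge path distances. So some vertex $y\in Y_H$ has minimal displacement under $h$, and $y^{-1}hy$ is cyclically reduced. Let $u_1,\dots,u_k$ be its pure factors, and put $h_i=yu_iy^{-1}$. For $j\ge0$ the vertex $h_i^jy=yu_i^j$ lies on a geodesic from $y$ to $h^jy$, so it lies in $Y_H$. Two of these vertices with $0\le j\le d$ are in the same $H$--orbit. Since $A$ acts freely, $h_i^r\in H$ for some $1\le r\le d$. Hence $h_i^{d!}\in H$.
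\end{proof}

Let $c$ be an integral chain in $H$ with $0<\scl_H(c)<\infty$. Apply Lemma \ref{Lem:factors} to its terms, write each pure factor as a power of a generator of a maximal cyclic subgroup of $H$, and collect conjugate and inverse terms. We obtain pure elements $g_1,\dots,g_k\in H$ and non-zero integers $n_i$ such that
\[ d!\,q(c)\ =\ \sum n_i\,q(g_i) \]
for every homogeneous quasimorphism $q$ on $H$. Here the $\langle g_i\rangle$ are maximal cyclic subgroups of $H$, pairwise non-conjugate in $H$. As $\scl_H(c)>0$, we have $k\ge1$. Assume that $\|g_1\|$ is the largest of the $\|g_i\|$. Choose $x\in\supp(g_1)$, and let $\gamma$ be a positively oriented segment of length $N\|g_1\|_x$ in the axis of $g_1$ in $\T_x$.

We use the counting quasimorphism of \cite{CFL}. For vertices $a,a'$ of $\T_x$, let $\#(a,a')$ be the largest number of edge-disjoint $H$--translates of $\gamma$ in the geodesic from $a$ to $a'$, oriented as it is. If $a''$ lies on this geodesic, then $\#(a,a')-\#(a,a'')-\#(a'',a')$ is $0$ or $1$. Applying this to a tripod, we see that for any vertex $o$ the function
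\[ h\ \longmapsto\ \#(o,ho)-\#(ho,o) \]
is a quasimorphism of defect at most $3$. Its homogenization $q$ does not depend on $o$, and $D(q)\le6$.

Suppose that a translate $h\gamma$, with $h\in H$, lies in the axis of some $g_i$, with either orientation. By Theorem 6.2 the elements $g_1$ and $h^{-1}g_ih$ generate a cyclic group, so $h^{-1}g_ih=g_1^{\pm1}$ by maximality. Hence $i=1$. The sign is $+$, because an element conjugate to its inverse has $\scl$ zero, which in $A$ forces it to be trivial \cite{Heuer}. So $h$ commutes with $g_1$, and $h\gamma$ is positively oriented.

Choosing $o$ on the axis of $g_i$, or fixed by $g_i$, we conclude that $q(g_1)=1/N$ and that $q(g_i)=0$ for $i>1$. Thus $|q(c)|\ge1/(N\,d!)$, and by Bavard Duality
\[ \scl_H(c)\ \ge\ \frac{1}{12\,N\,d!}\ =\ \frac{1}{24\,(2n+3)\,d!}. \]
The theorem now follows from \eqref{Eq:index}. \qed

\section{Overlaps of axes}\label{Sec:overlap}

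We keep the notation $A$, $Y$, $\T_x$ and $N=4n+6$. If $g\ne1$ and $y^{-1}gy$ is cyclically reduced, then the bi-infinite power of that word, read through the vertex $y$, is a $g$--invariant geodesic in $Y$. We call it a \emph{line} of $g$. It is divided into \emph{periods} of $\|g\|$ edges, numbered by $\Z$. It crosses each hyperplane at most once, and the hyperplanes labeled $x$ that it crosses are, in order, the edges of the axis of $g$ in $\T_x$.

\begin{lemma}\label{Lem:separate}
Let $g$ be pure, let $x\in\supp(g)$, and let $j>2n$ be an integer. Let $J$ be a segment of the axis of $g$ in $\T_x$ with at least $j\|g\|_x$ edges, and let $\mathfrak h_-,\mathfrak h_+$ be the hyperplanes corresponding to its first and last edges. Then a line of $g$ has $j-2n$ periods all of whose hyperplanes separate $\mathfrak h_-$ from $\mathfrak h_+$.
\end{lemma}

\begin{proof}
For hyperplanes crossing the line, write $\mathfrak h<\mathfrak h'$ if they are disjoint and $\mathfrak h$ is crossed first. This relation is transitive, and if $\mathfrak h<\mathfrak h'<\mathfrak h''$ then $\mathfrak h'$ separates the other two. Distinct hyperplanes whose labels are equal, or do not commute, are disjoint.

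Suppose that $\mathfrak h$ lies in period $r$ and $\mathfrak h'$ in a period numbered at least $r+n$. Since $g$ is pure, their labels are joined by a sequence $y_0,\dots,y_k$ in $\supp(g)$, with $k\le n-1$, in which consecutive generators do not commute. Let $\mathfrak h_0=\mathfrak h$, and for $1\le i\le k$ choose $\mathfrak h_i$ with label $y_i$ in period $r+i$. Then $\mathfrak h_0<\dots<\mathfrak h_k<\mathfrak h'$, so $\mathfrak h<\mathfrak h'$.

If $\mathfrak h_-$ lies in period $r$, then $\mathfrak h_+$ lies in a period numbered at least $r+j-1$. So the periods $r+n,\dots,r+j-1-n$ have the stated property.
\end{proof}

\begin{theorem}
Let $g,g'\in A$ be pure, with $\|g'\|\le\|g\|$ and $x\in\supp(g)\cap\supp(g')$. If their axes in $\T_x$ share a segment of length at least $N\|g\|_x$, then $\langle g,g'\rangle$ is cyclic.
\end{theorem}

\begin{proof}
Let $I$ be the shared segment and $|I|$ its length. By Lemma \ref{Lem:separate}, the hyperplanes at the two ends of $I$ are separated by at least $(N-2n)\|g\|\ge4\|g'\|$ hyperplanes. A line of $g'$ must cross all of these between the two ends. In doing so it crosses at least $4\|g'\|_x$ hyperplanes labeled $x$. Hence $|I|\ge4\|g'\|_x$.

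The elements $gg'$ and $g'g$ agree at each point of $I$ whose distance from both endpoints is at least $\|g\|_x+\|g'\|_x$. So the commutator $w=(g'g)^{-1}gg'$ fixes pointwise a segment $J\subseteq I$ with
\[ |J|\ \ge\ |I|-2\|g'\|_x-2\|g\|_x\ \ge\ \tfrac12|I|-2\|g\|_x\ \ge\ (2n+1)\|g\|_x. \]
Thus $w$ permutes the finitely many hyperplanes separating the two ends of $J$, and a positive power of $w$ preserves each of them. By Lemma \ref{Lem:separate}, every $y\in\supp(g)$ occurs among their labels. So $w$ is not hyperbolic on $\T_y$ for any such $y$, which means that $\supp(w)\cap\supp(g)=\emptyset$.

Consider the retraction of $A$ which kills the generators in $\supp(g)$. It kills $g$, and hence $w$. But it fixes a cyclically reduced conjugate of $w$. Therefore $w=1$, and $g'$ commutes with $g$.

After conjugating both elements, we may assume that $g$ is cyclically reduced. By Servatius's centralizer theorem \cite{Servatius}, the centralizer of $g$ is $\langle g_0\rangle\times B$. Here $g_0$ is a root of $g$, and $B$ is generated by the generators outside $\supp(g)$ that commute with all of $\supp(g)$. Write $g'=g_0^ka$ with $a\in B$. Since $x\in\supp(g')$, we have $k\ne0$. Since $g'$ is pure, $a=1$. So $g$ and $g'$ both lie in $\langle g_0\rangle$.
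\end{proof}

\end{document}
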